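# Black holes and wormholes with nonvanishing shift in the kinetic-conformal Hořava theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the static, spherically symmetric, asymptotically flat vacuum solutions of the complete nonprojectable Hořava theory at $\lambda=1/3$. The shift function is arbitrary, and so is the coupling constant $\alpha$ of the $(\partial_i\ln N)^2$ term. The known solutions with vanishing shift form the boundary of a two-parameter family. This family contains black holes exactly when $-2<\alpha<2$, one for each positive mass. Unless $\alpha=0$, the space-time metric is not $C^2$ at their universal horizon. For $\alpha<0$ and $\alpha>2$ there are regular wormholes joining the flat end to a de Sitter end. At $\alpha=-14/9$ we give black holes and wormholes in elementary form. We then drop staticity and show that Birkhoff's theorem fails. For $0<\alpha<2$ there is a unique solution of each positive energy with two flat ends and unit lapse at both. It exists for all time, and its canonical data converge to those of the black hole.

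## 1 Introduction

The nonprojectable Hořava theory [1], completed with the terms of Ref. [2], generically propagates a scalar mode besides the two tensor modes. The scalar is absent at the kinetic-conformal point $\lambda=1/3$ [3]. Its stability then places no restriction on $\alpha$, and it is natural to ask for the spherical solutions over the whole range of this constant.

Bellorín, Restuccia and Sotomayor [4] answered this question for static configurations with vanishing shift, completing work of Eling and Jacobson [5] and Kiritsis [6]. They obtained wormholes and naked singularities, but no black holes for $\alpha\neq0$, and they left the case of nonzero shift open. Later studies added a cosmological constant [7], analyzed extensions of these metrics [8] and related them to quasi-Einstein metrics [9]. All of them keep the shift equal to zero.

With nonzero shift and finite scalar speed, black holes have been found numerically [10, 11]. They possess a universal horizon, which traps signals of any speed [11, 12]. Exact examples are known when $\alpha=0$ or when the scalar speed vanishes [13]. For the theory without the $\alpha$ term, solutions with shift were studied in Refs. [14, 15]. These results do not cover $\lambda=1/3$, $\alpha\ne0$, where the scalar equation is a constraint.

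In this paper we solve that case. In Section 2 we reduce the field equations, without assuming staticity, to a radial dynamical system and one evolution equation. In Section 3 we determine every static asymptotically flat solution; the outcome is collected in Table 1. Phase-space methods were applied to the zero-shift problem with matter in Ref. [16]. Section 4 gives solutions in closed form. In Section 5 we solve the time-dependent problem with two ends. Its $\alpha=0$ counterpart is the maximal slicing of the Schwarzschild space-time [17, 18], which guided our analysis.

## 2 The condition of spherical symmetry

At $\lambda=1/3$ the large-distance action is

$$S=\int dt\,d^3x\,\sqrt g\,N\left(A_{ij}A^{ij}+R+\alpha\,a_ia^i\right),\tag{2.1}$$

where $a_i=\partial_i\ln N$ and $A_{ij}$ is the traceless part of the extrinsic curvature $K_{ij}$. We study the Euler–Lagrange equations of (2.1). The general spherically symmetric configuration is

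$$ds^2=-N^2dt^2+r^2\left[\gamma^2(dx+\xi\,dt)^2+d\Omega^2\right],\tag{2.2}$$

with $N,r,\gamma>0$ and $\xi$ functions of $(t,x)$. Dots and primes denote $\partial_t$ and $\partial_x$. We define $P$ through

$$K^\theta{}_\theta=\frac{\dot r-\xi r'}{Nr},\qquad K^x{}_x-K^\theta{}_\theta=\frac{\dot\gamma-(\gamma\xi)'}{N\gamma}\equiv\frac{3P}{r^3},$$

and we write

$$b=1-\frac\alpha2,\quad \beta=\sqrt{|b|},\quad \rho=Nr,\quad X=\frac{r'}r,\quad Y=\frac{N'}N,\quad W=X+Y,\quad Z=\frac{6P^2}{r^4}.$$

In particular $Z=r^2A_{ij}A^{ij}$. Up to boundary terms, the action becomes

$$S=4\pi\int dt\,dx\left[\frac{2\rho^3\big(\dot\gamma-(\gamma\xi)'\big)^2}{3\gamma N^4}+\frac{2\rho}{\gamma}(W^2-bY^2)+2\gamma\rho\right].$$

Since $SO(3)$ is compact, varying this reduced action gives all the field equations [19]. We vary $\xi,\rho,N,\gamma$ and then set $\gamma=1$ by a change of radial coordinate. The result is

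$$P=P(t),\qquad \xi'=-3PN/r^3,\tag{2.3}$$

$$W'=\tfrac12(1-W^2-bY^2)+\tfrac34Z,\qquad b\,(Y'+WY)=Z,\qquad Z'=-4XZ,\tag{2.4}$$

$$\dot P=-\tfrac14\rho G,\qquad G\equiv Z-2(1-W^2+bY^2).\tag{2.5}$$

Equations (2.4) imply $G'=-WG$, so $\rho G$ is independent of $x$. The general local solution is therefore a time-dependent family of solutions of (2.4) subject to the single condition (2.5), with the shift obtained by quadrature. We assume $\alpha\ne2$ until Section 3.3. Two useful consequences of the field equations are

$$(b\rho Y)'=\rho Z=-2P\xi',\qquad X'=\tfrac12(1-X^2)+\frac\alpha4Y^2-\frac{4-3b}{4b}Z.\tag{2.6}$$

We call the end $x\to\infty$ *asymptotically flat* if $(W,Y,Z)\to(1,0,0)$, $N\to1$ and $K^i{}_j\to0$. The point $(1,0,0)$ is a sink of (2.4), whose linearization is diagonalizable with eigenvalues $-1,-1,-4$. Hence $\hat m=r(1-X^2)/2$ and $\hat M=rY$ stay bounded. As functions of $\zeta=1/r$ they satisfy

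$$\frac{d\hat m}{d\zeta}=\frac\alpha4\hat M^2-\frac{3(4-3b)}{2b}P^2\zeta^2,\qquad \frac{d\hat M}{d\zeta}=\frac{\hat M^2-6P^2\zeta^2/b}{\sqrt{1-2\hat m\zeta}}.\tag{2.7}$$

This system is regular at $\zeta=0$. An end is thus determined, analytically, by $P$ and the values $m,M$ of $\hat m,\hat M$ at $\zeta=0$. We have $X^2=1-2m/r+\dots$ and $N=1-M/r+\dots$. Evaluating (2.5) at infinity gives

$$\dot P=m-M.\tag{2.8}$$

## 3 Static solutions

As in Ref. [4], static means that the fields do not depend on $t$. Then $G=0$, $m=M$, and

$$\xi=3P\int_x^\infty \frac{N}{r^3}\,dx,\qquad b\rho Y+2P\xi=bM.\tag{3.1}$$

There is exactly one solution for each pair $(M,P)$, and we extend it to its maximal interval in $x$. Those with $P=0$ have zero shift and are the solutions of Ref. [4]. For $\alpha=0$ one finds the known family $N^2=X^2=1-2M/r+P^2/r^4$ [13, 17].

We therefore take $P\neq0$ and $\alpha\ne0$. Up to time reversal and scale, the solutions are labeled by

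$$\mu=M/\sqrt{|P|}\in\mathbb R.$$

They are the orbits tending to $(W,Y)=(1,0)$ of the planar system

$$W'=Z-bY^2,\qquad Y'=-WY+Z/b,\qquad Z=2(1-W^2+bY^2)>0.\tag{3.2}$$

On the line $X=0$, Eq. (2.6) reduces to

$$X'=\frac\alpha b\left(\frac{2+\alpha}4Y^2-1\right).\tag{3.3}$$

### 3.1 Case $\alpha<2$

We compactify the region $Z>0$ by setting

$$s=\frac{W}{\sqrt{1+bY^2}},\qquad y=\frac{\beta Y}{\sqrt{1+bY^2}},\qquad d\tau=\sqrt{1+bY^2}\,dx,\qquad c=\frac2\beta.$$

The region becomes the open square $|s|,|y|<1$, on which

$$\frac{ds}{d\tau}=(1-s^2)(2-y^2-csy),\qquad \frac{dy}{d\tau}=(1-y^2)\left[c(1-s^2)-sy\right].\tag{3.4}$$

The edges are invariant. The two halves of the edge $s=1$, with $y>0$ and $y<0$, are the $P=0$ solutions of positive and negative mass. They are approached as $\mu\to+\infty$ and $\mu\to-\infty$.

The system is symmetric under $(s,y,\tau)\to-(s,y,\tau)$. Its equilibria are the following points and their mirror images, which carry the subscript $-$ and have reversed stability. We use the standard local theory of planar systems [20].

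- $F_+=(1,0)$ is a sink, representing the flat end.
- $(1,-1)$ is a saddle with both separatrices on the edges.
- $B_+=(1,1)$ has eigenvalues $2(c-1)$ and $2$. It is a source for $\alpha>-6$. For $\alpha\le-6$ no interior orbit enters or leaves it. At $\alpha=-6$ this holds because $ds/d\tau=(1+s)(1-s)^2>0$ on the center manifold $y=1$.
- $D_+=(1/c,1)$ exists for $\alpha>-6$ and has eigenvalues $-(c-1/c)$ and $-2(c-2/c)$. It is a sink for $\alpha>-2$. For $-6<\alpha\le-2$ exactly one interior orbit leaves it and none enters. At $\alpha=-2$ this follows from the center manifold $s=(2-y^2)/(cy)+O((1-y)^2)$, on which $dy/d\tau\simeq-(4/c)(1-y^2)^2$.
- $C_+$ is interior and exists for $-2<\alpha<2$. It has $X=0$, $Y=Y_*\equiv2/\sqrt{2+\alpha}$ and $Z=bY_*^2$.

In the variables $(X,Y)$, the linearization of (3.2) at $C_+$ is

$$\frac{Y_*}{b}\begin{pmatrix}4-3b&\alpha(2+\alpha)/2\\-(b+4)&-(2+\alpha)\end{pmatrix}.$$

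Its eigenvalues are $pY_*$ and $-(p+1)Y_*$, where

$$p=\tfrac12\left(\sqrt{9+4\alpha}-1\right)\in(0,2).\tag{3.5}$$

Thus $C_\pm$ are saddles. The unstable and stable directions at $C_+$ are, respectively,

$$\frac{\delta X}{\delta Y}=-\frac{p(p+1+b)}{b+4},\qquad \frac{\delta X}{\delta Y}=-\frac{(p+1)(p-b)}{b+4}.\tag{3.6}$$

Both $p-1$ and $p-b$ have the sign of $\alpha$.

*Every interior orbit begins and ends at an equilibrium.* Suppose that one of its limit sets contained a regular point. The orbit would then be periodic or cross a transversal twice. In either case it would determine a disc in the open square that is invariant in one time direction. The equilibria in such a disc have total index $+1$, which is impossible because all interior equilibria are saddles. Each limit set is connected, so it is a single equilibrium.

It remains to find where the orbits that end at $F_+$ begin. For $\alpha\le-6$ the only candidate is $F_-$.

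For $\alpha>-6$, consider the quadrant $s,y>0$. It is forward invariant, and both off-diagonal entries of the Jacobian of (3.4) are negative in it. The velocity along an orbit obeys the linearized equations, so the sign patterns $(+,-)$ and $(-,+)$ of the velocity are preserved. The unstable directions at $C_+$ and $D_+$ have these patterns.

For $-2<\alpha<2$, one unstable branch $\Sigma$ of $C_+$ therefore runs monotonically to $F_+$, and the other runs to $D_+$. For $-6<\alpha\le-2$, the orbit leaving $D_+$ runs monotonically to $F_+$, and we call it $\Sigma$. In both cases we obtain an invariant decreasing curve $\Gamma$ from $D_+$ to $F_+$.

Let $\mu_1$ be the label of $\Sigma$. It is positive, because $\rho Y$ is positive and increasing along $\Sigma$ and tends to $M$. The curve $\Gamma$ cuts off the corner $B_+$. The orbits with $\mu>\mu_1$ lie in this corner, so they begin at $B_+$. For $\mu<\mu_1$ there are three ranges.

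**(i) $-6<\alpha\le-2$.** The only remaining candidate is $F_-$.

In the other two ranges the orbits lie in the middle region, between $\Gamma$ and $-\Gamma$. The line $X=0$ meets this region in the segment from $C_-$ to $C_+$. The segment separates the part $X>0$, adjacent to $F_+$ and $D_-$, from the part $X<0$, adjacent to $F_-$ and $D_+$. By (3.3), $X'$ has the sign of $-\alpha$ on it.

One unstable branch $\tilde\Sigma$ of $C_-$ enters the middle region, with $\delta Y>0$. By symmetry its direction is the second one in (3.6). Hence $X$ initially has the sign of $-\alpha$ along $\tilde\Sigma$.

**(ii) $0<\alpha<2$.** The part $X<0$ is forward invariant. It contains $\tilde\Sigma$ and the orbits leaving $F_-$ into the middle region, so none of them reaches $F_+$. All orbits with $\mu<\mu_1$ therefore begin at $D_-$.

**(iii) $-2<\alpha<0$.** Now the part $X>0$ is forward invariant and contains $\tilde\Sigma$. The only orbit of the middle region that ends at $C_+$ is the mirror image of $\tilde\Sigma$, which has $X<0$. Hence $\tilde\Sigma$ ends at $F_+$, with some label $\mu_2<\mu_1$. It separates $F_-$ from $D_-$ in the middle region. The orbits begin at $F_-$ for $\mu_2<\mu<\mu_1$, and at $D_-$ for $\mu<\mu_2$.

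The initial equilibrium determines the inner geometry, as follows.

**Black hole ($C_+$).** Along $\Sigma$ we have $X,Y>0$. As $x\to-\infty$ the radius decreases to a value $r_h>0$, while $N\propto e^{Y_*x}$ and, by (3.6), $X\propto N^p$. Each leaf is complete and ends in a cylinder. From the value of $Z$ at $C_+$ and from (3.1),

$$P^2=\frac{2-\alpha}{3(2+\alpha)}\,r_h^4,\qquad 2P\,\xi(-\infty)=bM.\tag{3.7}$$

The second identity is a Smarr relation of the type found in Ref. [13].

The norm $r^2\xi^2-N^2$ of $\partial_t$ is positive near $r_h$, so there is a Killing horizon at a larger radius. At $r_h$ the lapse vanishes and $\partial_t$ becomes tangent to the leaves. This is a universal horizon. There is one such solution for each $M>0$, together with its time reverse.

The scalars $A_{ij}A^{ij}$, $R$ and $a_ia^i$ that appear in (2.1) remain bounded at the horizon. The four-dimensional curvature does not. Radial null geodesics have affine parameter $dq=\rho\,dx$, so they reach $r_h$ at finite $q$. For their tangent vector $n^\mu$,

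$$ {}^{(4)}R_{\mu\nu}n^\mu n^\nu=-\frac2r\frac{d^2r}{dq^2}=-\frac{2(X'-XY)}{\rho^2}\propto(1-p)\,N^{p-2}.\tag{3.8}$$

This diverges for every $\alpha\neq0$, so the metric has no $C^2$ continuation through the horizon. For $\alpha>0$ the divergence is integrable in $q$.

**Regular wormhole ($F_-$).** As $x\to-\infty$ we have $r\to\infty$, $N\to N_->0$ and $\xi\to\xi_-$, where $\xi_-\ne0$ by (3.1). The metric approaches

$$-N_-^2dt^2+(dr-\xi_-r\,dt)^2+r^2d\Omega^2,$$

which is de Sitter space with Hubble rate $\xi_-/N_-$. No cosmological constant is needed, since a pure-trace $K_{ij}$ drops out of (2.1).

The functions $X,Y,\xi,N^{\pm1},1/r$ and their derivatives are bounded on the whole line. Hence the curvature is bounded in the frame adapted to the leaves, and the leaves are complete. By (3.3), $X'>0$ at every zero of $X$ on these orbits, so there is exactly one throat.

**Singularity with vanishing lapse ($B_+$).** Here $Y\to\infty$, $W/Y\to\beta$ and $Z/Y^2\to0$, so $(1/Y)'\to\beta$. The solution starts at a finite $x_0$, with

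$$\ln N\sim\beta^{-1}\ln(x-x_0),\qquad \ln r\sim(1-\beta^{-1})\ln(x-x_0).$$

For $\alpha<0$ the radius tends to zero. For $\alpha>0$ it tends to infinity, after exactly one throat by (3.3). In both cases $r/N$ and $|X|$ diverge, and $|\xi|$ is bounded away from zero. The curvature scalar

$$\frac{1-\nabla_\mu r\nabla^\mu r}{r^2}=\frac1{r^2}\left[1+X^2\left(\frac{r^2\xi^2}{N^2}-1\right)\right]$$

therefore diverges.

**Singularity at the origin ($D_\pm$).** Here $Z=2(1-s^2)/(1-y^2)\to\infty$. Thus $r\to0$ and $A_{ij}A^{ij}$ diverges.

**Cylinder ($C_-$).** The leaves end in a complete cylinder, along which $N\propto e^{-Y_*x}$ grows without bound.

### 3.2 Case $\alpha>2$

The region $Z>0$ is now the interior of the ellipse $W^2+|b|Y^2=1$. On its closure, $W'=Z+|b|Y^2$ vanishes only at $(\pm1,0)$. Every orbit therefore runs from $(-1,0)$ to $(1,0)$. All solutions with $P\ne0$ are regular wormholes with a de Sitter end, as described above.

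At $X=0$, positivity of $Z$ gives $Y^2<2/\alpha<4/(2+\alpha)$. Then $X'>0$ by (3.3), so the throat is unique. The second end is flat only in the limit $P=0$, which is the wormhole of Ref. [4].

### 3.3 Case $\alpha=2$

With $b=0$, the second equation in (2.4) forces $P=0$. The shift is then constant, and asymptotic flatness sets it to zero. Only the degenerate family of Refs. [4, 6] remains.

## 4 Exact solutions

For $\alpha<2$ we introduce

$$k=4/\beta,\qquad \psi_\pm^2=\rho N^{\pm\beta},\qquad u=W+\beta Y=2\psi_+'/\psi_+,\qquad v=W-\beta Y=2\psi_-'/\psi_-.$$

Whether or not the solution is static, Eqs. (2.4) become

$$u'=\frac{1-u^2}2+\frac{k+3}4Z,\qquad v'=\frac{1-v^2}2-\frac{k-3}4Z,\qquad (\ln Z)'=\frac{(k-4)u-(k+4)v}2,\tag{4.1}$$

and $G=Z-2+2uv$.

At $\alpha=-14/9$ we have $k=3$ and $r^4=\psi_+\psi_-^7$. The system then reduces to two successive linear equations,

$$\psi_-''=\tfrac14\psi_-,\qquad \psi_+''=\tfrac14\psi_++\tfrac92P^2\psi_-^{-7}.$$

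We take the branch $\psi_-=2\sqrt\ell\cosh(x/2)$. It contains all static solutions with $M>0$, since these have $v\simeq1-\beta M/r<1$ near infinity.

Set $\omega=1/(1+e^{-x})$ and $h=\psi_+/\psi_-$. The second equation becomes

$$h_{\omega\omega}=jQ_{\omega\omega},\qquad Q(\omega)=\omega^4(5-6\omega+2\omega^2),\qquad j=\frac{3P^2}{40\ell^4}.$$

The fields are

$$N=h^{3/4},\qquad r=\frac{\ell\,h^{1/4}}{\omega(1-\omega)},\qquad dx=\frac{d\omega}{\omega(1-\omega)}.\tag{4.2}$$

With $h(1)=1$, expansion at $\omega=1$ gives $M=\frac34\ell\,h_\omega(1)$ and $m=\ell\,(2-\frac14h_\omega(1))$. Staticity requires $h_\omega(1)=2$, so

$$h=Q(\omega)+(j-1)\,Q(1-\omega),\qquad \xi=\frac{4M}{9P}(2-h_\omega),\qquad \ell=\frac{2M}3,\qquad j=\frac{243P^2}{640M^4}.\tag{4.3}$$

For $j=0$ we have $h=2\omega-1$, the naked singularity of Ref. [4]. For $0<j<1$, $h$ has a zero in $(0,1)$ and the solution is singular there. For $j>1$, $h$ is positive on $[0,1]$ and we obtain the regular wormholes. At $j=1$ we obtain the black hole,

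$$N=\omega^3(5-6\omega+2\omega^2)^{3/4},\qquad r=\frac{2M}{3}\,\frac{(5-6\omega+2\omega^2)^{1/4}}{1-\omega}.\tag{4.4}$$

Its horizon radius is $r_h=\frac23 5^{1/4}M$, and $r-r_h\propto N^{1/3}$. These values agree with (3.5) and (3.7).

## 5 Time-dependent solutions

We now take $0<\alpha<2$, so that $k>4$. We consider leaves $\mathbb R\times S^2$ with both ends asymptotically flat, and $N\to1$ at each. The origin of $x$ is fixed by requiring $r\sim\ell(t)e^{|x|}$ at both ends. In Appendix A we prove that $r$ and $N$ are then even in $x$.

The condition $K^i{}_j\to0$ gives $\xi(\pm\infty)=\pm\dot\ell/\ell$. Hence $\xi$ is odd, and (2.3) and (2.6) give

$$\frac{\dot\ell}{\ell}=-3P\int_0^\infty\frac N{r^3}\,dx,\qquad 2P\,\frac{\dot\ell}\ell=-bM.\tag{5.1}$$

Combining this with (2.8), we find that $\sigma=P/\ell^2$ obeys

$$\ell^2\dot\sigma=\dot P+bM=m-\frac\alpha2M\equiv\mathcal E.\tag{5.2}$$

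The energy $\mathcal E$ is conserved, as shown in Appendix B.

**Bounds on the leaves.** Each leaf is an orbit of (4.1) with $(u,v,Z)=(0,0,z)$ at $x=0$. Let $I$ be the set of $z\ge0$ whose orbit tends to the sink $(1,1,0)$. It is open in $[0,\infty)$ and contains $0$. For $z\in I$ and $x\geq0$,

$$-1<v\le\tanh(x/2)\le u.$$

The last two inequalities follow by comparison in (4.1). The first holds because $v$ could never return from $v\le-1$.

At the last zero of $v$ we have $v'\ge0$, so $Z\le2/(k-3)<2$ and $G<0$ there. Since $\rho G$ is constant, $G<0$ everywhere and $\dot P>0$.

If $z>0$, at the maximum of $Z$ we have $X=0$ and $G=Z-2+\alpha Y^2$. Hence $Z<2$ everywhere, and (4.1) gives $u\le\sqrt{k+4}$. All leaves thus lie in one compact set of phase space.

The same inequalities give $M\ge0$ and $X\le\tanh(x/2)$. Consequently $Ze^{4x}$ increases to its limit $6\sigma^2$:

$$Z\le6\sigma^2e^{-4x}.\tag{5.3}$$

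**The leaves are labeled by $\sigma$ and $\ell$.** In the variables $(u,-v,\ln Z)$, the Jacobian of (4.1) has nonnegative off-diagonal entries. By Kamke's theorem [21], componentwise ordered initial data stay ordered.

For the variation $\delta=\partial_z$, the linearized equations likewise give $\delta u\ge0$ and $\delta v\le0$. Then $\delta\ln Z$ is nondecreasing in $x$, which yields $d\ln\sigma^2/dz\ge1/z$. Near $z=0$, $\sigma$ is a smooth function of $P/r(0)^2=\pm\sqrt{z/6}$ with nonzero derivative.

Let $[0,z_c)$ be the first component of $I$; note that $z_c\le2$. Suppose that $\sigma$ stayed bounded as $z\to z_c$. By (5.3), the orbit of $z_c$ would be bounded with $Z$ decaying exponentially. Hence $u\to1$ and $v\to\pm1$ on it. The value $v\to-1$ is excluded, since it gives $(\ln Z)'\to k>0$. So $z_c\in I$, a contradiction.

Thus $|\sigma|\to\infty$ as $z\to z_c$. No larger $z$ belongs to $I$, since by Kamke's theorem it would bound $\sigma$ on $[0,z_c)$. The leaves are therefore smoothly and bijectively labeled by $\sigma\in\mathbb R$ and $\ell>0$. The remaining field equations are the ordinary differential equations (5.1) and (5.2).

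**Global existence.** By scaling, $\mathcal E=\ell\,\epsilon(\sigma)$ for a smooth function $\epsilon$. It is positive because $\dot P>0$ and $M\geq0$. Hence

$$\dot\sigma=\epsilon(\sigma)^2/\mathcal E.\tag{5.4}$$

For each $\mathcal E>0$ there is one solution, up to time translation. It passes through $\sigma=0$, say at $t=0$, and is symmetric under time reversal. At that instant $N=1$, and the leaf is the Einstein–Rosen bridge with $m=\mathcal E$ and $M=0$.

For $t\ge t_1>0$ we have $\dot\sigma/\sigma=\mathcal E/P\le\mathcal E/P(t_1)$. So $\sigma$ cannot blow up, and the solution exists for all $t$. By (5.4), $\sigma\to\infty$ as $t\to\infty$.

**The final state.** Integrating $(\ln\psi_+^2)'=u\ge\tanh(x/2)$ gives $r(0)N(0)^{1+\beta}\le4\ell$. Also $r(0)^4=6P^2/z>3\sigma^2\ell^4$. Therefore

$$N(0)^{1+\beta}\le4(3\sigma^2)^{-1/4}\to0,\qquad \frac{\dot P}{\sqrt P}=\frac{2-z}{4}\left(\frac6z\right)^{1/4}N(0)\to0.\tag{5.5}$$

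Take any sequence $t_n\to\infty$, and measure lengths in units of $L_n=\max(\mathcal E,\sqrt{P(t_n)})$. By (2.8), (5.2) and (5.5), a subsequence of the rescaled data $(m,M,P)$ converges to $(\bar M,\bar M,\bar P)$, with $\max(b\bar M,\sqrt{\bar P})=1$.

These are the data of a nontrivial static end. By (2.7) and continuous dependence, its orbit is a limit of orbits contained in a fixed compact set, so it is bounded. By Section 3.1, the only such orbit for $0<\alpha<2$ is the black hole.

Hence $\bar M=\mu_1\sqrt{\bar P}>0$. Since $b\bar M=\lim\mathcal E/L_n$, the scales $L_n$ are bounded along the subsequence. The original sequence was arbitrary, so

$$m\to\frac{\mathcal E}{b},\qquad M\to\frac{\mathcal E}{b},\qquad P\to\left(\frac{\mathcal E}{b\mu_1}\right)^2\qquad(t\to\infty).\tag{5.6}$$

On each end, $g_{ij}$, $N$ and $A_{ij}$, written in the areal radius, converge to those of the black hole. The convergence is uniform on $r\ge r_h+\delta$ for every $\delta>0$. The coefficient $M$ of the Newtonian potential passes from $0$ to $\mathcal E/b$ in vacuum, so Birkhoff's theorem fails.

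The restriction on $\alpha$ cannot simply be dropped. Equations (5.1) and (5.2) and Appendix B hold for even solutions at any $\alpha\neq2$. At $\alpha=-14/9$ the even solution is (4.2) with

$$h=1+j\,(Q(\omega)-\omega),\qquad j=\frac{3\sigma^2}{40},\qquad \ell=\frac{\mathcal E}{2+\sigma^2/40},\qquad \dot\sigma=\frac{(2+\sigma^2/40)^2}{\mathcal E}.$$

Since $h(1/2)=1-11j/32$, the throat shrinks to zero radius in finite time, and $A_{ij}A^{ij}$ diverges there.

## Discussion and conclusions

We have removed the assumption of vanishing shift from the classification of Ref. [4] at $\lambda=1/3$. Table 1 lists all the additional solutions for $\alpha\neq0$.

**Table 1.** Static asymptotically flat solutions with nonzero shift, labeled by $\mu=M/\sqrt{|P|}$. The thresholds $\mu_1>0$ and $\mu_2<\mu_1$ depend only on $\alpha$.

| Range | $\mu$ | Inner geometry |
|---|---|---|
| $\alpha\le-6$ | all | Regular wormhole, de Sitter end |
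| $-6<\alpha\le-2$ | $\mu\ge\mu_1$ | Singularity at $r=0$ |
| | $\mu<\mu_1$ | Regular wormhole, de Sitter end |
| $-2<\alpha<0$ | $\mu>\mu_1$ or $\mu<\mu_2$ | Singularity at $r=0$ |
| | $\mu=\mu_1$ | Black hole |
| | $\mu_2<\mu<\mu_1$ | Regular wormhole, de Sitter end |
| | $\mu=\mu_2$ | Cylinder with growing lapse |
| $0<\alpha<2$ | $\mu>\mu_1$ | Throat and singular second branch |
| | $\mu=\mu_1$ | Black hole |
| | $\mu<\mu_1$ | Singularity at $r=0$ |
| $\alpha=2$ | | No solutions |
| $\alpha>2$ | all | Regular wormhole, de Sitter end |

The shift changes the picture qualitatively. For $\alpha<0$, where the nontrivial zero-shift solutions are all naked singularities, it produces regular wormholes. For $-2<\alpha<2$ it produces a black hole, which for $0<\alpha<2$ is also the end point of the evolution of Section 5.

A universal horizon requires $N\to0$ at a finite nonzero radius, with $\partial_t$ spacelike. No other solution has this behavior. By (3.8), for $\alpha\ne0$ the theory therefore has no static, spherical, asymptotically flat black hole with a $C^2$ universal horizon. Nonanalytic behavior at universal horizons was found for perturbations in Ref. [12]; here it occurs in the background itself.

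Our results concern $\lambda=1/3$ and the second-order action. For general $\alpha$ the thresholds $\mu_{1,2}$ are characterized by separatrices and not by closed formulas. The convergence in Section 5 is proved for the canonical variables. We have not proved it for the trace of $K_{ij}$, which plays the role of a Lagrange multiplier.

## Appendix A: Reflection symmetry of the leaves

Let $0<\alpha<2$. We compare a two-ended leaf with its reflection $x\to-x$, which solves (4.1) with the same $P$. We denote the difference between them by $\Delta$. Define

$$\chi_\pm=\ln N+\frac{\ln r}{1\pm\beta},\qquad\text{so that}\qquad \chi_+'=\frac u{1+\beta},\quad \chi_-'=\frac v{1-\beta}.$$

The functions $\Delta\chi_\pm$ are odd and vanish at both ends. If they are not both zero, the larger of the two has a positive maximum at some $x_0$. Note that $\Delta\chi_--\Delta\chi_+$ has the sign of $\Delta\ln r$.

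- If the maximum is attained by $\Delta\chi_+$, then $\Delta u=0$ and $\Delta Z\ge0$ at $x_0$. Hence $\Delta u'=(k+3)\Delta Z/4\ge0$.
- If it is attained by $\Delta\chi_-$, then $\Delta v=0$ and $\Delta Z\le0$ at $x_0$. Hence $\Delta v'=-(k-3)\Delta Z/4\ge0$.

At a maximum these derivatives cannot be positive, so $\Delta Z(x_0)=0$.

For $P\ne0$ this gives $\Delta\ln r(x_0)=0$. Both functions then attain the maximum, so $\Delta u=\Delta v=\Delta Z=0$ at $x_0$ and the two orbits coincide. For $P=0$ the equations for $u$ and $v$ decouple, and the corresponding difference vanishes identically.

In either case the maximizing function is constant, hence zero, which is a contradiction. Therefore $r$ and $N$ are even.

## Appendix B: Conservation of the energy

Consider

$$J=-\rho\,\partial_t(W-bY)+b\rho Y\,\frac{\dot r}{r}+\xi\dot P.$$

From (2.4), $(W-bY)'=\frac12(1-W^2-bY^2)+bWY-\frac14Z$. We also use $\rho'=\rho W$, $(b\rho Y)'=\rho Z$ and $(\dot r/r)'=\dot W-\dot Y$. The terms in $\dot W$ and $\dot Y$ cancel in $J'$, leaving

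$$J'=\rho\left(\frac{\dot Z}4+Z\frac{\dot r}r\right)+\xi'\dot P=\frac{3\rho P\dot P}{r^4}+\xi'\dot P=0.$$

For an even solution, $W=Y=\xi=0$ at $x=0$ for all $t$. Hence $J=0$.

At infinity, $W-bY=1-\mathcal E/r+O(r^{-2})$, and by (2.7) this expansion may be differentiated in $t$. Both $\dot r/r$ and $\xi$ tend to $\dot\ell/\ell$. Therefore

$$0=J=\dot{\mathcal E}+(bM+\dot P-\mathcal E)\,\frac{\dot\ell}{\ell}=\dot{\mathcal E}.$$
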